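\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title{How to count zeroes on quadrature domains using a single fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shamovich and Vinnikov showed that the zeroes of a polynomial in a quadrature domain are counted by the inertia of a Bezout matrix on the Schottky double. We give a short proof of their theorem. On a fiber of $f/f^\tau$ over a point of the unit disc, the Bezout form of $f$ and its conjugate $f^\tau$ is a negative multiple of the Szeg\H{o} kernel. This kernel is definite on each half of the surface, and a dimension count shows that nothing else contributes to the inertia. Multiple zeroes, common zeroes and zeroes on the boundary need no separate treatment. The formula for the Cauchy index is recovered as a corollary.
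\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

To decide whether a linear system is stable, one has to know how many roots of a polynomial lie in a half-plane or in a disc. It has been understood since the nineteenth century that this number can be read off a Hermitian matrix, without finding the roots. For two polynomials $f$ and $g$, let $B(f,g)$ be the Bezout matrix, whose entries are the coefficients of $(f(t)g(s)-f(s)g(t))/(t-s)$. We write $n_+$, $n_-$ and $n_0$ for the numbers of positive, negative and zero eigenvalues of a Hermitian matrix, and $\sigma=n_+-n_-$ for its signature. The model result is the following; see the survey \cite{KN81} for its history.

\begin{thm*}[Hermite]
Let $f$ be a polynomial, let $\overline f$ be the polynomial with conjugate coefficients, and consider the inertia of $-iB(f,\overline f)$. The greatest common divisor of $f$ and $\overline f$ has degree $n_0$. Of the remaining roots of $f$, there are $n_+$ above the real axis and $n_-$ below it.
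\end{thm*}

Quadrature domains, which go back to Davis \cite{Dav74} and to Aharonov and Shapiro \cite{AS76}, are the domains on which the area integral of an integrable analytic function is a fixed finite combination of its values and derivatives at interior points. By a theorem of Gustafsson \cite{Gus83}, the coordinate on such a domain $U$ extends to a meromorphic function $\varphi$ on the Schottky double $X$. The surface $X$ has an anti-holomorphic involution $\tau$, and it carries Cauchy kernels \cite{Fay73,BV99} that play the role of $1/(t-s)$. Shamovich and Vinnikov used these kernels to define Bezout matrices $B_\chi(f,g)$ of meromorphic functions \cite{SV14}, and then proved the following analogue of Hermite's theorem \cite[Theorem 5.1]{SV18}. The line bundle $\chi$ and the signature matrix $J$ are described in Section \ref{sec:surfaces}.

\begin{thm*}[Shamovich--Vinnikov]
Let $p$ be a polynomial, put $f=p\circ\varphi$, and consider the inertia of $-iJB_\chi(f,f^\tau)$. The functions $f$ and $f^\tau$ have $n_0$ common zeroes. Apart from these, $p$ has $n_--\deg p\,\deg\varphi$ zeroes in $U$. If $p$ does not vanish on $\partial U$, then it has $-\sigma/2$ zeroes in $U$ altogether.
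\end{thm*}

The proof in \cite{SV18}, which is the only one we know of, goes through pairs of real functions. It builds bases of derivatives along ramified fibers and finds the kernel of the Bezoutian by local expansions at the common zeroes. It then computes the signature from orientation signs along a real fiber, passes to a non-real fiber, and returns to $f$ by a Cayley transform.

The purpose of this note is to show that all of these steps can be omitted. Put $F=f/f^\tau$. In suitable coordinates the Bezout form is
\[
\bigl(\overline{F(x)}F(y)-1\bigr)\,S(x,y),
\]
where $S$ is the Szeg\H{o} kernel. Its rank is at most $\deg F$. On a fiber $F=\lambda$ with $|\lambda|<1$, the first factor is the negative constant $|\lambda|^2-1$. The second factor is positive definite on one half of $X$ and negative definite on the other. A generic fiber has $\deg F$ points, so it accounts for the whole inertia. No result of \cite{SV18} is used. Besides the residue theorem and linear algebra, we need only the defining properties of $\chi$ and of its Cauchy kernel.

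The ingredients have a history. The definiteness of $S$ is known, see \cite[Chapter VI]{Fay73}, \cite[Theorem 2.1]{AV02} and the summary in \cite[Section 2.1]{APV20}; we include the usual residue computation. Kernels of the above shape on real Riemann surfaces were studied by Alpay and Vinnikov \cite{AV02}, and on the disc their negative squares are counted by the theory of Krein and Langer \cite{KL72}. Testing the Bezout matrix on evaluation vectors is a classical device in genus $0$, see for instance \cite{KST06}, and it is applied to real fibers in \cite{SV18}. For short matrix proofs and Gram matrix interpretations of the classical criteria, see Young \cite{You83} and Dym and Young \cite{DY90}. What we add is the observation that one generic fiber over the disc, together with a rank bound, proves the theorem in every genus and in every degenerate case.

\textbf{Structure of the paper.} Section \ref{sec:surfaces} fixes the notation and proves that $S$ is definite. Section \ref{sec:bezoutian} recalls the Bezoutian and bounds its rank. Section \ref{sec:main} determines its inertia (Theorem \ref{thm:inertia}) and deduces the results of \cite{SV18} on the Cauchy index. Section \ref{sec:quadrature} specializes to quadrature domains (Theorem \ref{thm:quadrature}) and ends with an example.

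\section{Dividing Surfaces and the Cauchy Kernel} \label{sec:surfaces}

Let $X$ be a compact connected Riemann surface with an anti-holomorphic involution $x\mapsto x^\tau$. We assume that the fixed set $X(\R)$ divides $X$ into two halves $X_+$ and $X_-$, and we orient $X(\R)$ as the boundary of $X_+$. For a function $f$ we put $f^\tau(x)=\overline{f(x^\tau)}$. Functions and divisors fixed by $\tau$ are called real. We write $(f)_0$ and $(f)_\infty$ for the divisors of zeroes and poles, $\wedge$ for the minimum of two divisors, and $\cL(D)$ for the space of meromorphic functions with poles bounded by $D$. Zeroes are always counted with multiplicity.

As in \cite{SV18}, fix a bundle $\Delta$ of half-order differentials and a flat line bundle $\chi$ in the distinguished real torus $\T_0$ of the Jacobian. Put $L=\chi\otimes\Delta$ and $L'=\chi^\vee\otimes\Delta$, so that the product of a section of $L$ and a section of $L'$ is a differential. These data have the following standard properties; see \cite[Chapter VI]{Fay73} and \cite{Vin93,BV99,AV00,AV02}.

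\begin{enumerate}
\item[(A)] Neither $L$ nor $L'$ has a non-zero global holomorphic section. There is a \emph{Cauchy kernel} $K(x,y)$, which is a section of $L$ in $x$ and of $L'$ in $y$, and is holomorphic off the diagonal. If $t$ is a local coordinate and $e,e'$ are local frames of $L,L'$ with $ee'=dt$, then in these frames
\[
K(x,y)=\frac{1}{t(x)-t(y)}+\text{a holomorphic function}.
\]
\item[(B)] The involution lifts to an antilinear involution $u\mapsto u^\tau$ that exchanges the sections of $L$ and of $L'$ and respects their product. For every local section $u$ of $L$, the differential $uu^\tau$ is positive along $X(\R)$ wherever $u$ is finite and non-zero.
\end{enumerate}

The sign condition in (B) is what singles out $\T_0$ among the real tori.

In order to treat values of sections as numbers, we fix a triple $(t,e,e')$ as in (A) at each point $a$, in such a way that the triple at $a^\tau$ is $(t^\tau,e'^\tau,e^\tau)$. This is possible at a real point too. There we take a real coordinate $t$ that increases along $X(\R)$. By (B), any frame $e$ satisfies $ee^\tau=\rho\,dt$ with $\rho>0$ on $X(\R)$, so we may replace $e$ by $e/\sqrt\rho$ and put $e'=e^\tau$. With these choices $u^\tau(x)=\overline{u(x^\tau)}$ holds for sections, just as it does for functions.

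By (A), a meromorphic section of $L$ or $L'$ is determined by its principal parts. This has two consequences. First, for every effective divisor $E$,
\begin{equation} \label{eq:dim}
\dim H^0(L(E))\le\deg E,\qquad \dim H^0(L'(E))\le\deg E.
\end{equation}
Second,
\begin{equation} \label{eq:sym}
K(x,y)=-\overline{K(y^\tau,x^\tau)},
\end{equation}
because both sides are sections of $L$ in $x$ whose only pole is at $y$, with the same principal part. We define the \emph{Szeg\H{o} kernel}
\[
S(x,y)=-iK(x^\tau,y).
\]
By \eqref{eq:sym} we have $S(x,y)=\overline{S(y,x)}$.

\begin{lem} \label{lem:szego}
Let $a_1,\ldots,a_m$ be distinct points. The matrix $\bigl(S(a_j,a_k)\bigr)$ is positive definite if they all lie in $X_+$, and negative definite if they all lie in $X_-$.
\end{lem}

\begin{proof}
Suppose that the points lie in $X_\pm$. For $0\ne c\in\C^m$ put $u=\sum_k c_kK(\cdot,a_k)$. This section is non-zero, as it has a pole, and so $\int_{X(\R)}uu^\tau>0$ by (B). The poles of $u^\tau$ lie in the other half of $X$. The residue theorem on $X_\pm$ therefore gives
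\[
\pm\int_{X(\R)}uu^\tau=2\pi i\sum_j c_j\,\overline{u(a_j^\tau)}.
\]
The left side is real, so it also equals the conjugate of the right side, which is $2\pi\sum_{j,k}\overline{c_j}\,S(a_j,a_k)\,c_k$.
\end{proof}

We now recall the bases in which the Bezout matrix is written. Let $D=\sum_a\ell_a\,a$ be a real effective divisor of degree $N$. For $0\le k<\ell_a$ put
\[
\mu_{a,k}(x)=\partial_y^kK(x,y)\big|_{y=a},\qquad
\nu_{a,k}(y)=\partial_x^kK(x,y)\big|_{x=a}.
\]
Each of these sections has its only pole at $a$, of order exactly $k+1$. By \eqref{eq:dim} they form bases of $H^0(L(D))$ and $H^0(L'(D))$. We arrange them in a row $\mu$ and a column $\nu$. Let $J$ be the permutation matrix of the involution $(a,k)\mapsto(a^\tau,k)$; this is the signature matrix of \cite{SV18}. Differentiating \eqref{eq:sym} in $y$ gives
\begin{equation} \label{eq:J}
\mu(x^\tau)=-\nu(x)^*J.
\end{equation}

\section{The Bezoutian as a Hermitian Kernel} \label{sec:bezoutian}

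For $f,g\in\cL(D)$, the \emph{Bezoutian} $B_\chi(f,g)$ is the $N\times N$ matrix defined by
\begin{equation} \label{eq:def}
\bigl(f(x)g(y)-f(y)g(x)\bigr)K(x,y)=\mu(x)\,B_\chi(f,g)\,\nu(y).
\end{equation}
Such a matrix exists and is unique, since the first factor cancels the pole on the diagonal, so that the left side belongs to $H^0(L(D))$ in $x$ and to $H^0(L'(D))$ in $y$. It is bilinear and alternating in $f$ and $g$.

Fix a non-zero $f\in\cL(D)$ and put
\[
H=-iJB_\chi(f,f^\tau),\qquad F=f/f^\tau,\qquad v=\nu/f^\tau.
\]
Note that $FF^\tau=1$. Let $\Sigma$ be the finite $\tau$-invariant set consisting of $\Supp D$ and the zeroes of $f$ and $f^\tau$. The entries of $v$ are linearly independent, so the vectors $v(x)$ with $x\notin\Sigma$ span $\C^N$.

Write \eqref{eq:def} with $g=f^\tau$ at the point $(x^\tau,y)$ and use \eqref{eq:J}. This gives
\begin{equation} \label{eq:H}
\nu(x)^*H\nu(y)=\bigl(\overline{f(x)}f(y)-\overline{f^\tau(x)}f^\tau(y)\bigr)S(x,y),
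\end{equation}
or equivalently
\begin{equation} \label{eq:key}
v(x)^*Hv(y)=\bigl(\overline{F(x)}F(y)-1\bigr)S(x,y).
\end{equation}

\begin{lem} \label{lem:rank}
The matrix $H$ is Hermitian and $\rank H\le\deg F$.
\end{lem}

\begin{proof}
The right side of \eqref{eq:key} is a Hermitian kernel and the vectors $v(x)$ span $\C^N$, so $H=H^*$. Now fix $x\notin\Sigma$. The only pole of $S(x,\cdot)$ is a simple pole at $x^\tau$, and it is cancelled in \eqref{eq:key} because $\overline{F(x)}F(x^\tau)=1$. Hence the section $v(x)^*Hv$ belongs to $W=H^0(L'((F)_\infty))$. As the vectors $v(x)$ span $\C^N$, every entry of $Hv$ belongs to $W$. These entries span a space of dimension $\rank H$, and $\dim W\le\deg F$ by \eqref{eq:dim}.
\end{proof}

\section{Main Result} \label{sec:main}

\begin{thm} \label{thm:inertia}
Let $D$ be a real effective divisor, let $0\ne f\in\cL(D)$, and let $m_\pm$ be the number of zeroes of $F=f/f^\tau$ in $X_\pm$. Then the inertia of $H=-iJB_\chi(f,f^\tau)$ is
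\[
n_-=m_+,\qquad n_+=m_-,\qquad n_0=\deg D-\deg F.
\]
\end{thm}

\begin{proof}
If $F$ is constant, then $H=0$ and there is nothing to prove. Otherwise $m_++m_-=\deg F$, since $|F|=1$ on $X(\R)$. Choose a regular value $\lambda\notin F(\Sigma)$ of $F$ with $|\lambda|<1$. If $\lambda$ is small enough, then the fiber $F^{-1}(\lambda)$ consists of $m_+$ distinct points of $X_+$ and $m_-$ distinct points of $X_-$. For two points $a,b$ of this fiber in the same half, \eqref{eq:key} reads
\[
v(a)^*Hv(b)=(|\lambda|^2-1)\,S(a,b).
\]
By Lemma \ref{lem:szego}, the vectors $v(a)$ coming from $X_+$ span a subspace of dimension $m_+$ on which $H$ is negative definite. Those coming from $X_-$ span a subspace of dimension $m_-$ on which $H$ is positive definite. Thus $n_-\ge m_+$ and $n_+\ge m_-$. By Lemma \ref{lem:rank} we have $n_-+n_+\le m_++m_-$, so both inequalities are equalities.
\end{proof}

The results of \cite{SV18} on pairs of real functions (Theorems 3.5, 4.1 and 4.3 there) follow at once. They are not needed in Section \ref{sec:quadrature}.

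\begin{cor} \label{cor:real}
Let $f,g\in\cL(D)$ be real, suppose that $h=f/g$ is a non-constant meromorphic function, and consider the inertia of $JB_\chi(g,f)$.
\begin{enumerate}
\item[(i)] If $\im\lambda>0$, then $h-\lambda$ has $n_+$ zeroes in $X_+$ and $n_-$ zeroes in $X_-$. Moreover, $n_0=\deg D-\deg h$, and this equals $\deg((f)_0\wedge(g)_0)$ when $D=(g)_\infty$.
\item[(ii)] The signature $\sigma$ is the Cauchy index of $h$, that is, the sum of the degrees of the maps $h\colon Y\to\pp^1(\R)$ over the components $Y$ of $X(\R)$.
\item[(iii)] Suppose that an unramified fiber of $h$ over a real number consists of $c$ conjugate pairs, $r_+$ real points at which $h$ preserves the orientation, and $r_-$ real points at which $h$ reverses it. Then $n_\pm=r_\pm+c$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:inertia} to $f-\lambda g$. Then $F=(h-\lambda)/(h-\overline\lambda)$ and $H=-2(\im\lambda)\,JB_\chi(g,f)$. This gives (i), since for $D=(g)_\infty$ we have $(h)_\infty=(g)_0-(f)_0\wedge(g)_0$.

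The function $F$ has $n_+$ zeroes and $n_-$ poles in $X_+$. By the argument principle, $\sigma$ is the winding number of $F$ along $X(\R)$. This is the Cauchy index of $h$, because $w\mapsto(w-\lambda)/(w-\overline\lambda)$ maps $\pp^1(\R)$ onto the positively oriented unit circle. This proves (ii).

Finally, (ii) gives $n_+-n_-=r_+-r_-$, while $n_++n_-=\deg h=r_++r_-+2c$. This proves (iii).
\end{proof}

\begin{rem}
In \cite{SV18} these statements are printed with $B_\chi(f,g)=-B_\chi(g,f)$ in place of $B_\chi(g,f)$. With the normalization (A), the order used here is the correct one. For example, on the sphere the functions $f=-1/t$ and $g=1$ give $JB_\chi(g,f)=1$, and $h=-1/t$ preserves the upper half-plane. The difference disappears in the theorem on quadrature domains, which holds with the sign printed in \cite{SV18}.
\end{rem}

\section{Application to Quadrature Domains} \label{sec:quadrature}

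Let $U$ be a quadrature domain, let $X$ be its Schottky double, and let $\varphi$ be the meromorphic function on $X$ that maps $X_+$ conformally onto $U$ \cite{Gus83}. As in \cite{SV18}, the domain is bounded, so all the poles of $\varphi$ lie in $X_-$. Note also that $\varphi(X(\R))\subset\partial U$.

\begin{thm}[{\cite[Theorem 5.1]{SV18}}] \label{thm:quadrature}
Let $p=\sum_{j=0}^n\alpha_jz^j$ be a polynomial of degree $n\ge1$. Put $f=p\circ\varphi$, $d=n\deg\varphi$ and $D=n(\varphi)_\infty+n(\varphi^\tau)_\infty$, and consider the inertia of the $2d\times2d$ matrix
\[
-iJB_\chi(f,f^\tau)=-i\sum_{j,k=0}^n\alpha_j\overline{\alpha_k}\,JB_\chi\bigl(\varphi^j,(\varphi^\tau)^k\bigr).
\]
\begin{enumerate}
\item[(i)] The divisor $C=(f)_0\wedge(f^\tau)_0$ of common zeroes of $f$ and $f^\tau$ has degree $n_0$.
\item[(ii)] Apart from the common zeroes, $p$ has exactly $n_--d$ zeroes in $U$. That is, the part of $(f)_0-C$ in $X_+$ has degree $n_--d$.
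\item[(iii)] Let $z_+$ be the total number of zeroes of $p$ in $U$, and let $z_0$ be the number of zeroes of $f$ on $X(\R)$. Then $2z_++z_0=-\sigma$. In particular, $z_+=-\sigma/2$ if $p$ has no zeroes on $\partial U$.
\end{enumerate}
\end{thm}

\begin{proof}
The displayed identity is the bilinearity of $B_\chi$. Put $Z=(f)_0$ and $P=(f)_\infty$. Both have degree $d$, and $P^\tau$ is supported in $X_+$. The divisor of $F=f/f^\tau$ is
\[
(Z-C+P^\tau)-(Z^\tau-C+P).
\]
The two brackets are effective. Their supports are disjoint: $Z-C$ misses $Z^\tau-C$ by the definition of $C$, the divisors $P$ and $P^\tau$ lie in different halves, and no point is both a zero and a pole of $f$ or of $f^\tau$. Hence $(F)_0=Z-C+P^\tau$, and Theorem \ref{thm:inertia} gives
\[
n_-=d+\deg(Z-C)|_{X_+},\qquad n_+=\deg(Z-C)|_{X_-},\qquad n_0=\deg C.
\]
Since $\varphi$ maps $X_+$ conformally onto $U$, this proves (i) and (ii).

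The divisor $C$ is real, so it has the same degree in both halves. The divisor $Z$ has degree $z_+$ in $X_+$ and degree $d-z_+-z_0$ in $X_-$. Therefore
\[
-\sigma=n_--n_+=d+z_+-(d-z_+-z_0)=2z_++z_0.\qedhere
\]
\end{proof}

The matrix $\frac1{2i}JB_\chi(f,f^\tau)$ in \cite[Theorem 5.1]{SV18} is one half of the matrix above, and so it has the same inertia.

\subsection{An Example of Genus 0}

On the Riemann sphere we have $K(x,y)=1/(x-y)$ and $S(x,y)=-i/(\overline x-y)$. Formula \eqref{eq:H} can then be used to compute $H$ by hand.

\begin{ex}
Let $U$ be the unit disc, $\varphi(t)=(t-i)/(t+i)$ and $p(z)=z-a$. Then $d=1$ and $f^\tau=1/\varphi-\overline a$. The entries of $\nu$ are $\nu_1(y)=-1/(y-i)$ and $\nu_2(y)=-1/(y+i)$. Put $w=\overline{\varphi(x)}$ and $z=\varphi(y)$. Then
\[
\overline{f(x)}f(y)-\overline{f^\tau(x)}f^\tau(y)
=(1-wz)\Bigl(-1-\frac1{wz}+\frac az+\frac{\overline a}{w}\Bigr).
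\]
Since $(1-wz)S(x,y)=2\,\overline{\nu_2(x)}\,\nu_2(y)$ and $\nu_1=\nu_2/\varphi$, we obtain
\[
H=2\begin{pmatrix}-1&\overline a\\ a&-1\end{pmatrix},
\]
with eigenvalues $2(-1\pm|a|)$. Thus $n_--d=1$ exactly when $a$ lies in the disc, and $n_0=1$ exactly when $a$ lies on the circle, in agreement with Theorem \ref{thm:quadrature}.
\end{ex}

\end{document}
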